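# A short proof of the Neumann–Shapiro theorems on geometrically finite groups

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let G be a geometrically finite discrete group of isometries of ℍⁿ. Torsion is allowed, and n is arbitrary. Neumann and Shapiro [NS] proved two principal results about G, one on growth and one on automatic structures. We give short proofs of both.

Generating sets are finite and symmetric, and contain 1 so that paths may pause. A word w has a value w̄ and defines a path w(t) from 1, which stays at w̄ after it ends. Two paths *k-fellow travel* if d(u(t),v(t)) ≤ k for all t. They do so *asynchronously* if this holds after monotone reparametrisation. A generating set has the *falsification by fellow traveller property* (FFTP) if, for some k, every non-geodesic path k-fellow travels a shorter path with the same ends.

**Theorem A** ([NS, Theorem 4.3]). *Every generating set of G is contained in one with FFTP. For the latter, the language of all geodesics is regular and the growth series is rational.*

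An *automatic structure* is a regular language mapping onto G whose words with equal or adjacent values uniformly fellow travel. It is *biautomatic* if this also holds when the paths have adjacent starting points. Two structures are *equivalent* if their words with equal values uniformly asynchronously fellow travel. Write SA(G) and BSA(G) for the sets of classes of automatic and biautomatic structures. A structure L induces a class [L_P] on each maximal parabolic subgroup P (see §4).

**Theorem B** ([NS, Theorems 3.1 and 3.6]).

1. *The map SA(G) → ∏ SA(P), over all maximal parabolic subgroups P, is injective. Its image is dense in the product of the discrete topologies.*
2. *The map BSA(G) → ∏ BSA(P), over conjugacy representatives P, is bijective.*

We do not treat the separate question, studied in [NS, §5], of which classes have geodesic representatives.

### Previous proofs

The proof of Theorem A in [NS] uses the CAT(0) geometry of the truncated convex hull and a Morse lemma for that space. It then needs a case analysis of paths through horoballs and a local-to-global theorem for quasigeodesics. Antolín and Ciobanu [AC] extended Theorem A to relatively hyperbolic groups whose peripheral subgroups have FFTP. They use Osin's theorems on bounded coset penetration and isolated components, and a Generating Set Lemma that converts word geodesics into relative quasigeodesics.

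The only proof of Theorem B(1) that I know is in [NS]. Its density argument starts from a *geodesic* biautomatic structure, built by a polyhedral analysis of the structures on virtually abelian groups. Surjectivity in B(2) is credited there to Epstein et al. [E]. Biautomaticity was extended to relatively hyperbolic groups in [Re] and [AC].

### What is new

The statements are not new. The proofs are simpler in three ways.

- One convergent series cuts any two quasigeodesics with common ends into matching pieces, in order (Lemma 3). This replaces the CAT(0) geometry, the Morse lemma and relative hyperbolicity.
- For Theorem A we apply this only to a shortest non-geodesic prefix, which is already a quasigeodesic. No local-to-global argument is needed. The parabolic generating sets need only have FFTP and contain the square of one fixed finite set.
- Density follows by concatenating regular languages. It needs no geodesic structure and no classification of the structures on the cusps.

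Several ingredients are borrowed. Lemma 2 is the estimate of Floyd [Fl] and Karlsson [K]. Minimal non-geodesic prefixes are a standard device going back to Cannon [C]. Lemmas 4 and 5 and the injectivity argument streamline ideas of [NS]; for Lemma 4 compare also [HHR]. The shortlex step in §3 is from [AL], and the projection sum in §5 follows Farb [Fa]. All of these are proved here.

Theorem A is proved in §§2–3 and Theorem B in §4. Section 5 proves the existence theorem of Epstein et al. used in §4, so that it need not be quoted.

## 2. Geometry

If G is itself parabolic, then it is virtually abelian. Theorem B is then trivial, and Theorem A follows from Lemma 4 and the last step of §3. Otherwise we use the standard description of geometric finiteness ([Bo], [E, Chapter 11]):

- There is a nonempty closed convex G-invariant set H whose closure contains all parabolic fixed points.
- There is an invariant family of horoballs centred at these points, pairwise at distance at least 1. The group G acts cocompactly on the complement X in H of their interiors.
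- The horoballs form finitely many orbits, represented by B₁,…,B_m. The stabilisers P_i represent the conjugacy classes of maximal parabolic subgroups, and P_i acts cocompactly on X ∩ ∂B_i.

By Bieberbach's theorem, P_i is finitely generated, is virtually abelian, and acts cocompactly on an affine subspace of the Euclidean space ∂B_i. Its orbit maps into ∂B_i are therefore quasi-isometric embeddings.

Fix o ∈ X and write g also for the point go. Let ρ be the hyperbolic metric, and d the word metric of a generating set S. A *λ-quasigeodesic* is a finite sequence u in G with

d(u(t),u(t+1)) ≤ λ and |s−t| ≤ λ d(u(s),u(t)) + λ.

Up to a change of λ, this notion is independent of S.

**Convention.** "Bounded", "near", "fellow travel" and O(·) refer to constants depending only on the fixed data, such as G, the generating sets, the languages and λ. The action is proper, so nearness in G means the same for d and ρ. We often use:

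**(Q)** If a quasigeodesic is near a point at two times, those times differ by a bounded amount.

A *coset* always means a set Y = gP_i. Its horoball is B_Y = gB_i, and Y is at bounded Hausdorff distance from X ∩ ∂B_Y.

Use the upper half-space model with B_Y = {height ≥ 1}. The *foot* φ_Y(x) of x ∈ X is the point of height 1 vertically above x. It lies in X by convexity of H. For x ∈ G choose π_Y(x) ∈ Y near φ_Y(x), with π_Y(x) = x when x ∈ Y.

**Lemma 1.** *If d(x,x′) ≤ 1, or if x and x′ lie in a coset Z ≠ Y, then π_Y(x) is near π_Y(x′).*

*Proof.* The first case holds because φ_Y does not increase ρ. In the second, B_Z is a Euclidean ball of diameter at most 1. Its hyperbolic c-neighbourhood is a Euclidean ball of diameter at most e^c, and contains Z for a fixed c. ∎

Given x,y ∈ G, cut the hyperbolic segment [x,y] at points x = p₀,…,p_k = y of X so that each piece either has length at most 1 or is a chord of a horoball. Since the horoballs are separated, we can take k = O(1+ρ(x,y)).

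The ends of a chord of length ℓ are at Euclidean distance 2 sinh(ℓ/2) in the horosphere. Group elements near them are therefore at word distance O(1+sinh(ℓ/2)). Summing over the pieces, and using that sinh is superadditive, gives

d(x,y) = O(e^{ρ(x,y)/2}).  (1)

**Lemma 2.** *Use the ball model centred at p ∈ X, and choose g ∈ G near p. A quasigeodesic at word distance R ≥ 1 from g has Euclidean diameter O(1/R). Consequently, a quasigeodesic whose ends subtend an angle of at least π/2 at p passes near p.*

*Proof.* At hyperbolic distance r from the centre, Euclidean length is at most 2e^{−r} times hyperbolic length. By (1), the step from u(t) to u(t+1) therefore has Euclidean length O(d(g,u(t))^{−2}).

Let u(s) be a vertex closest to g. Then |t−s| ≤ 3λ d(g,u(t)), so the total Euclidean length is

O( Σ_{j∈ℤ} max(R,|j|)^{−2} ) = O(1/R).

For the last claim, note that when R is large the ends are close to the unit sphere. If they subtended an angle of at least π/2, they would be at Euclidean distance at least 1. ∎

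**Lemma 3.** *Two quasigeodesics with the same ends can be cut as u = u₁⋯u_k and v = v₁⋯v_k so that, for each j:*

- *u_j and v_j start near each other and end near each other;*
- *either both have bounded length, or all four of their ends are near one coset.*

*Proof.* Cut the hyperbolic segment between the ends at p₀,…,p_k as above. For 0 < j < k, let t_j be the first time at which u is on or beyond the hyperplane perpendicular to the segment at p_j. These times are nondecreasing.

The part of u up to time t_j has ends subtending at least π/2 at p_j. So does the part from time t_j−1 onwards. By Lemma 2 both parts pass near p_j, so u(t_j) is near p_j by (Q). Cut u at these times, and do the same for v. ∎

## 3. Proof of Theorem A

Higman's lemma [Hi] says that any set of words over a finite alphabet has finitely many minimal elements in the subsequence order.

**Lemma 4.** *Every finite subset of a finitely generated virtually abelian group lies in a generating set with FFTP.*

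*Proof.* Let N be an abelian normal subgroup of finite index. Enlarge the subset to a generating set T that surjects onto the quotient by N. Elements of N have finitely many conjugates, so there is a finite symmetric conjugation-invariant set C ⊂ N with T³ ⊂ CT. We use the generating set T ∪ C, and call the letters outside C *special*.

Suppose w is obtained from a non-geodesic word w′ by inserting letters of C. Move the inserted letters to the front, conjugating them as they go. This gives a word w″w′ of the same length and value as w. If the first t letters of w include j letters of w′, then

w(t) = w″(t−j) w′(j).

Shortening w′ in w″w′ thus gives a shorter word that 2|w′|-fellow travels w. It suffices to find such a w′, of bounded length, for some factor of each non-geodesic word w.

If w has at least three special letters, let w′ consist of the first three and use the factor they span. The word w′ is non-geodesic because T³ ⊂ CT.

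If w has exactly j ≤ 2 special letters, let w′ be a minimal non-geodesic subsequence of w with j special letters. By Higman's lemma there are only finitely many possibilities for w′. ∎

**The generating set.** By Lemma 1, there is a finite set F_i ⊂ P_i containing 1 and all the elements π_Y(x)⁻¹π_Y(x′), where Y = gP_i and x,x′ are as in that lemma. By Lemma 4, choose a generating set A_i ⊃ F_i² of P_i with FFTP. Put

A = S ∪ A₁ ∪ ⋯ ∪ A_m.

For the rest of this section, distances and geodesics refer to A. We regard Y = gP_i as a copy of the Cayley graph of (P_i,A_i).

**Lemma 5.** *Each coset Y is isometrically embedded. A geodesic with both ends near Y lies in Y, apart from initial and terminal segments of bounded length.*

*Proof.* The map π_Y fixes the A_i-edges of Y. Every other edge is an S-edge or lies in another coset, so π_Y sends it to an edge labelled in F_i ⊂ A_i. Thus π_Y is a 1-Lipschitz retraction, which proves the first claim.

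Since F_i² ⊂ A_i, the projection of ℓ consecutive edges not contained in Y can be shortened to ⌈ℓ/2⌉ edges. An excursion that leaves Y and returns has ℓ ≥ 2, so it is not geodesic. A geodesic therefore has the form αβγ, where β lies in Y and no edge of α or γ is contained in Y. Some of these parts may be empty.

If the ends are within r of Y, then π_Y moves each of them by at most 2r. Hence

|α|+|β|+|γ| ≤ 4r + ⌈|α|/2⌉ + |β| + ⌈|γ|/2⌉,

and so |α|+|γ| ≤ 8r+2. ∎

**The set A has FFTP.** Let u be the shortest non-geodesic prefix of a non-geodesic word. It is a geodesic followed by one edge, so its length exceeds the distance between its ends by at most 2. It suffices to find a geodesic with the same ends that fellow travels u.

Take any geodesic v with these ends, and cut u and v by Lemma 3. Pairs of bounded length already fellow travel. For any other pair, Lemma 5 shows that u_j and v_j are, apart from bounded end segments, geodesics β and β′ in one coset Y, with nearby ends.

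Extend β by bounded paths in Y so that it has the same ends as β′. The result is longer than β′ by a bounded amount. Boundedly many applications of FFTP for A_i turn it into a geodesic in Y that fellow travels β. Substitute this geodesic for β′ in v.

After all the substitutions, v is still geodesic, and each v_j fellow travels u_j. These two pieces start at boundedly different times, since along both u and v elapsed time is within 2 of distance from the start. So v fellow travels u.

**Regularity and rationality.** A nondeterministic finite automaton reading w can guess a fellow traveller v with the same value, by storing w(t)⁻¹v(t). It can also test whether v is shorter than w, or earlier in the shortlex order. By FFTP, the non-geodesic words therefore form a regular language, and so do the geodesics.

Now suppose w is geodesic but is not the shortlex-least word with its value. Write w = w₁bw₂, where the least word is w₁aw₃ and a < b are letters. At most two applications of FFTP turn a⁻¹bw₂ into a geodesic w₄. The word w₁aw₄ has the same value as w, precedes it, and fellow travels it.

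So every word that is not shortlex-least has an earlier fellow traveller with the same value. The shortlex-least words thus form a regular language. It contains exactly one geodesic for each element of G, and regular languages have rational generating series. This proves Theorem A. ∎

## 4. Proof of Theorem B

We use three general facts.

- Every automatic or biautomatic structure contains one that maps bijectively to the group. The words of such a structure are uniform quasigeodesics [E, Chapters 2–3]. We take all given structures to be bijective.
- If the L-words with values in a subgroup P stay near P, then P has an automatic structure L_P whose words asynchronously fellow travel them. It is biautomatic if L is [GS].
- Finitely generated virtually abelian groups are biautomatic [E, Chapter 4].

The subgroup gP_ig⁻¹ is at finite Hausdorff distance from the coset gP_i that it stabilises. So the next lemma shows that the maps in Theorem B are defined.

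**Lemma 6.** *A quasigeodesic with both ends near a coset Y stays near Y.*

*Proof.* Let z be a vertex, let p = φ_Y(z), and let y be either end. We may assume z ≠ p. If the Euclidean distance |φ_Y(y)−p| is less than 1, then y is near p. Otherwise y lies outside the Euclidean unit hemisphere with top point p, so y and z subtend at least π/2 at p.

In either case the part of the path between z and y passes near p, using Lemma 2 in the second case. This holds for both ends, so z is near p by (Q). ∎

### Injectivity

Suppose L_P is equivalent to L′_P for every P. Comparing with words for a nearby element of the stabiliser of Y gives:

**(∗)** Words of L and L′ that end near each other and near Y asynchronously fellow travel, with a constant that may depend on Y.

Take u ∈ L and v ∈ L′ with the same value, and cut them by Lemma 3. We need a uniform constant for the pairs u_j,v_j whose ends are near a coset Y. Let a and b be the prefixes preceding u_j and v_j. The *type* of the pair consists of:

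- the states reached by a and b in automata for L and L′;
- the element ā⁻¹b̄;
- the coset ā⁻¹Y.

The element and the coset are both near 1, so there are finitely many types. Fix one instance (a₀,b₀,Y₀) of each type that occurs.

For any pair of that type, translation by ā₀ā⁻¹ carries ā, b̄, Y to ā₀, b̄₀, Y₀. Since the states agree, a₀u_j and b₀v_j extend by bounded suffixes to words of L and L′. These words end near each other and near Y₀.

Apply (∗) to the finitely many cosets Y₀, and then use (Q) to discard the bounded prefixes and suffixes. It follows that u_j and v_j asynchronously fellow travel with a uniform constant. Hence so do u and v.

### Density

Let Q₁,…,Q_k be distinct maximal parabolic subgroups, with automatic structures M₁,…,M_k. We must build a structure on G that induces these. Constants may now depend on this finite list. Fix a biautomatic structure L on G, which exists by Proposition 7 below.

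Let ξ_j be the fixed point of Q_j, and φ_j the corresponding foot map. Say that a subset of G *avoids* ξ_j if its closure in the closed ball misses ξ_j. For a language, apply this to its set of values. Putting ξ_j at infinity shows that a set avoids ξ_j exactly when φ_j is bounded on it.

**Claim.** *If E ⊂ G avoids certain of the ξ_j, then some regular sublanguage of L represents every element of E and avoids the same ξ_j.*

To see this, take the L-words that have the same first N letters as some L-word with value in E, together with all L-words shorter than N. This language is regular. By Lemma 2 with p = o, the tail of an L-word from time N has Euclidean diameter O(1/N). So, with finitely many exceptions, the values of the language lie within Euclidean distance O(1/N) of E. A large N proves the claim.

The map φ_j is Q_j-equivariant, and Q_j acts cocompactly on its image. So the claim gives a regular language T_j ⊂ L, avoiding ξ_j, whose set of values has Q_j-translates covering G.

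For m ∈ M_j and t ∈ T_j, the foot φ_j(m̄t̄) = m̄φ_j(t̄) is near m̄. Thus m̄t̄ → ξ_j as |m| → ∞, uniformly in t. Delete finitely many words from M_j to obtain M_j′ such that M_j′T_j avoids every ξ_l with l ≠ j.

The elements not represented by M_j′T_j lie in finitely many Q_j-translates of the set of values of T_j, so they avoid ξ_j. By the claim, the elements represented by none of the M_j′T_j are represented by a regular language T₀ ⊂ L that avoids every ξ_j. Therefore

L′ = T₀ ∪ M₁′T₁ ∪ ⋯ ∪ M_k′T_k

is regular and maps onto G.

Write each word of L′ as mt, with m empty for words of T₀. If the word comes from M_j′T_j, then φ_j(m̄t̄) is near m̄. If it comes from any other term of the union, then φ_j(m̄t̄) is near 1.

Let mt and m′t′ have equal or adjacent values, so that their feet are near each other. If they come from different terms, it follows that m and m′ are both bounded. If they come from the same term, m and m′ have nearby values. In either case m and m′ fellow travel, and by (Q) their lengths differ boundedly. The tails t and t′ then fellow travel because L is biautomatic. So L′ is automatic.

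Finally, suppose mt has value q ∈ Q_j. Since φ_j(q) is near q, either q is bounded, or m ∈ M_j and t is bounded. So L′ induces [M_j]. This proves B(1).

### Biautomatic structures

If L is biautomatic, the word for gpg⁻¹ fellow travels the g-translate of the word for p, with a constant depending only on g. Thus [L_P] determines the induced class on every conjugate of P, and injectivity in B(2) follows from B(1). Surjectivity is the next proposition. ∎

## 5. The existence theorem of Epstein et al.

This section uses only §2, Lemma 6 and the general facts listed at the start of §4.

**Proposition 7.** *Any biautomatic structures M_i on the P_i are induced by a biautomatic structure on G.*

*Proof.* A *route* is a path in the Cayley graph of G over the disjoint union S ⊔ P₁ ⊔ ⋯ ⊔ P_m. Let D be the metric of this graph. Call the edges of a route *steps* and its vertices *stops*. A step from x labelled in P_i is *in* the coset xP_i. An S-step is in no coset.

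A route is *tame* if no two of its steps are in the same coset, and it is D-geodesic once its first and last steps are deleted. Geodesic routes are tame.

To *spell* a route, first replace each label in P_i by its M_i-word. Then pad the word for each step to length at least K, and append a marker recording the type of the step. Padding and markers are new letters of value 1, and K is chosen in Step 1. A step is *long* if its M_i-word is longer than K. Every other step has spelled length exactly K+1.

The *cost* of a route is the pair (number of steps, spelled length), ordered lexicographically. A route is *best* if it has least cost among routes with its ends. Subroutes of best routes are best. Let W(x,y) be the spelled length of a best route from x to y. We show that the language L of spellings of best routes is the required structure.

**Step 1: projections.** A step from x to x′ that is not in Y satisfies

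|φ_Y(x)−φ_Y(x′)| = O((1+D(x,Y))^{−2}).  (2)

To see this, put B_Y = {height ≥ 1}. For an S-step, let h be the height of x. For a step in Z, let h be the height of the top of B_Z. This top point lies on the geodesic joining the two parabolic points, so it lies in X and is near Z. In both cases the left side of (2) is O(h), while (1) gives 1+D(x,Y) = O(h^{−1/2}).

A tame route has O(r) stops within D-distance r ≥ 1 of any point or coset. So the sum of (2) along it is bounded. For a tame route from x to y this gives:

**(a)** A step in Y starts near π_Y(x) and ends near π_Y(y). If there is no step in Y, then π_Y(x) is near π_Y(y).

A stop cuts the route into two parts, at least one of which has no step in Y. Hence:

**(b)** A stop near Y is near π_Y(x) or π_Y(y).

Call two tame routes *neighbours* if their corresponding ends are at d-distance at most 1. By (a) and Lemma 1, we can fix K so that every long step has a *companion* in each neighbouring route, meaning a step in the same coset with nearby ends.

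**Step 2: spellings of tame routes are uniform quasigeodesics.** A subpath from x to y of such a spelling determines a tame route, whose first and last steps may be truncated. This route has at most d(x,y)+4 steps. Since M_i-words are quasigeodesics in P_i, (a) bounds the length of the subpath by a constant times

1 + d(x,y) + Σ_Y |φ_Y(x)−φ_Y(y)|,

where Y runs over the cosets of its steps.

Join x to y by an S-geodesic. For each of its edges, the sum of (2) over these Y is bounded, because only O(r) of them are within D-distance r of that edge. So the sum above is O(d(x,y)).

**Step 3: if u and v are neighbours, each stop z of u is near a stop of v.** Adjust the ends of v by an edge each, and apply Lemma 3 to the spellings. The stop z is near an end of its piece. This is clear for a bounded piece, and otherwise follows from Lemma 6 and (b), applied to that piece.

So z is near a point on some spelled step of v. If that step is an S-step, we are done. If it is in a coset Y, then (b) for u and (a) for v show that z is near one of its ends.

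**Step 4: W changes boundedly when either argument moves by an S-edge.** Let u and v be best routes from x to adjacent points y and y′. If neither has a long step, their spelled lengths are (K+1)D(x,y) and (K+1)D(x,y′), and we are done.

Otherwise, note that in a geodesic route from x, a step in Y is step number D(x,Y)+1. So companions occupy the same position. Take the last position at which either route has a long step. Follow u to the start of its step in this position, step directly to the end of the companion in v, and then follow v.

The new route has as many steps as v, so its spelled length is at least W(x,y′). The spelled length of the altered step differs boundedly from that of the step of u. The two tails contain no long steps, and their numbers of steps differ by at most one. Hence W(x,y′) ≤ W(x,y)+O(1).

The reverse inequality follows by symmetry. Reading the routes from the other end treats the first argument, since the M_i are biautomatic.

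**Step 5: fellow travelling.** Let u and v be neighbours. Suppose that v is best, and that every proper initial subroute of u is best.

Each step of u starts near a stop of v. For a long step, choose that stop to be the start of the companion. By Step 4, the spellings reach the two stops at boundedly different times. A step that is not long lasts a bounded time, and a long step fellow travels its companion because M_i is biautomatic. So the spellings fellow travel until u ends, and afterwards by (Q). Nearby stops are also D-close, so the numbers of completed steps differ boundedly at all times.

In particular, L has the two-sided fellow traveller property. Taking u to be a single step labelled in P_i shows that the L-words for elements of P_i fellow travel their M_i-words.

**Step 6: regularity.** Let R be the regular language of spellings of routes in which no two consecutive steps are labelled in the same P_i. Then L ⊂ R.

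Take a word of R∖L, and let u be its shortest initial subroute that is not best. Then u is a geodesic route followed by one step. That last step cannot share a coset with an earlier one, since by geodesicity the earlier step would immediately precede it. So u is tame, and Step 5 applies to u and a best route with the same ends.

Thus a word of R lies outside L exactly when it has a prefix in R that fellow travels a cheaper word of R with the same value, with marker counts differing boundedly throughout. A nondeterministic finite automaton can test this. It guesses the cheaper word, storing the word difference, the difference of marker counts and the two states in an automaton for R. Hence L is regular. ∎
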